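\documentclass[10pt]{amsart}
\usepackage[top=4cm,bottom=4cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\def\vF{\mathbb{F}}
\def\vP{\mathbb{P}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title[Permutation rational functions of degree three]{A short classification of permutation rational functions of degree three over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferraguti and Micheli classified the rational functions of degree $3$ that permute the projective line over a finite field $\vF_q$. We give a short proof of their theorem, based on the fact that the difference quotients of a permutation of $\vF_q$ at a given point have product $1$. The argument is the same in every characteristic, and it needs no estimate for points on curves, no power sums and no computer. We also recover their counting formulas and their description of the complete rational functions of degree $3$.
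\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\vF_q$. An element of $\vF_q(x)$ that acts bijectively on $\vP^1(\vF_q)$ is called a \emph{permutation rational function}. Two rational functions are \emph{equivalent} if one is obtained from the other by composing on both sides with M\"obius transformations defined over $\vF_q$. Ferraguti and Micheli \cite{FM} proved that the equivalence classes of permutation rational functions of degree $3$ are those in Table \ref{tab:classes}, and deduced the formulas in Table \ref{tab:count}. The purpose of this paper is to give a simpler proof.

\begin{table}[ht]
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & Classes & Representatives & Conditions\\
\hline
$1 \bmod 6$ & $1$ & $\dfrac{x^3+ax}{bx^2+1}$ & $ab=9$, $-b$ a non-square\\
\hline
$2,5 \bmod 6$ & $1$ & $x^3$ & none\\
\hline
$3 \bmod 6$ & $2$ & $x^3$, $\ x^3+ax$ & $-a$ a non-square\\
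\hline
$4 \bmod 6$ & $1$ & $\dfrac{x^3+a_2x^2+a_1x}{x^2+x+b_0}$ & $\Tr_{\vF_q/\vF_2}(b_0)=1$, $a_1=b_0+b_0^{-1}$, $a_2=1+b_0^{-1}$\\
\hline
\end{tabular}
\medskip
\caption{Permutation rational functions of degree $3$, up to equivalence.}
\label{tab:classes}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & $0\bmod 3$ & $1\bmod 3$ & $2\bmod 3$\\
\hline
$N_q$ & $\frac12(q^4+q^3+q^2+q)$ & $\frac12(q^4-q^2)$ & $\frac12(q^2+q)^2$\\
\hline
\end{tabular}
\medskip
\caption{The number $N_q$ of permutation rational functions of degree $3$ that are quotients of monic polynomials. Without this normalization the number is $(q-1)N_q$.}
\label{tab:count}
\end{table}

The proof in \cite{FM} uses the Chebotarev density theorem to obtain equations for the coefficients, which are solved separately for odd and even $q$, partly by computer. Ding and Zieve \cite[Theorem 1.3]{DZ} gave two much shorter proofs. Both begin by checking $q\leq 9$ by computer and, for $q>9$, by invoking a theorem of Guralnick, Tucker and Zieve \cite{GTZ}, which rests on the Weil bound, to show that the function is exceptional. The closest work to ours is the elementary proof of Hou \cite[Section 3]{Hou}. He takes the polynomial case from the classical tables \cite[Table 7.1]{LN}. For the other functions he applies Hermite's criterion, evaluating power sums by partial fractions and a formula of Carlitz. The first and second power sums are needed for odd $q$, and the first and third for even $q$, with adjustments for $q\leq 4$. The converse is also proved separately for the two parities.

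We replace the power sums by a single product. It shows that, for coprime monic polynomials $f,g$ of degrees $3$ and $2$ with $g$ irreducible, $f/g$ is a permutation rational function exactly when
\[
f\equiv-\disc(g)\,g' \pmod g.
\]
The classification follows at once from this congruence. Neither direction of the proof depends on the characteristic, and the classification of cubic permutation polynomials is a corollary instead of an ingredient. The only special cases are $q=2$ and $q=3$, which are settled by evaluating at two and three points.

Multiplying together all the nonzero elements of a field is an old device. It underlies Wilson's theorem and Segre's lemma of tangents \cite{Segre}, which is the model for our argument, and it is applied to permutation binomials in \cite[Lemma 2.1]{TF}. We have not found it used for the present problem. The normal form \eqref{eq:normal} and its independence of $\alpha$ up to equivalence appear, one parity at a time, in \cite{Hou}. So does the factorization \eqref{eq:factor} for odd $q$; see also \cite[Lemma 3.3]{DZ}.

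Section \ref{sec:prelim} contains two short lemmas, and Section \ref{sec:three} proves the congruence and the classification. In Section \ref{sec:explicit} we read off Tables \ref{tab:classes} and \ref{tab:count}. Complete rational functions are treated in Section \ref{sec:complete}, and extension fields in Section \ref{sec:final}.

\section{Preliminary results}\label{sec:prelim}

The discriminant of $Q=cy^2+uy+v$ is $\disc(Q)=u^2-4cv$. In every characteristic it equals $c^2(\beta-\gamma)^2$, where $\beta,\gamma$ are the roots of $Q$.

\begin{lemma}\label{lem:product}
Let $Q\in\vF_q[y]$ be a quadratic with leading coefficient $c$ and no simple root in $\vF_q$. Then
\[
c\prod_{t\in\vF_q}Q(t)=-\disc(Q).
\]
\end{lemma}

\begin{proof}
Either $Q$ is irreducible or it has a double root in $\vF_q$. In both cases its roots satisfy $\beta^q=\gamma$ and $\gamma^q=\beta$. Since $\prod_t(y-t)=y^q-y$, we get
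\[
\prod_tQ(t)=c^q(\beta^q-\beta)(\gamma^q-\gamma)=-c(\beta-\gamma)^2.\qedhere
\]
\end{proof}

Let $\varphi\in\vF_q(x)$ be nonconstant. The \emph{multiplicity} of a point $P$ is its multiplicity in the fibre of $\varphi$ over $\varphi(P)$, and $\varphi$ is \emph{separable} if $\varphi'\neq0$. Both notions are compatible with equivalence, and a function having a point of multiplicity $1$ is separable.

\begin{lemma}\label{lem:reduction}
Let $\varphi$ be a permutation rational function of degree $3$.
\begin{enumerate}
\item Every point of $\vP^1(\vF_q)$ has multiplicity $1$ or $3$.
\item Either $\varphi$ is equivalent to $f/g$ with $f,g\in\vF_q[x]$ coprime and monic of degrees $3$ and $2$, or $3\mid q$ and $\varphi$ is equivalent to $x^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\in\vP^1(\vF_q)$ had multiplicity $2$, the other point of its fibre would be fixed by Frobenius, contradicting injectivity. This proves (1).

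If some $P\in\vP^1(\vF_q)$ has multiplicity $1$, move $P$ and $\varphi(P)$ to $\infty$. Then $\infty$ is a simple pole, so after scaling $\varphi=f/g$ as in (2). Otherwise $0$, $1$ and $\infty$ all have multiplicity $3$. Their images are distinct, so we may assume that $\varphi$ fixes each of them. This forces $\varphi=x^3$ and $x^3-1=(x-1)^3$, whence $3\mid q$.
\end{proof}

\section{Permutation rational functions of degree three}\label{sec:three}

\begin{theorem}\label{thm:criterion}
Let $f,g\in\vF_q[x]$ be coprime and monic of degrees $3$ and $2$, and let $\Delta=\disc(g)$. Then $\varphi=f/g$ is a permutation rational function if and only if $g$ is irreducible and $f\equiv-\Delta g'\pmod g$.
\end{theorem}

\begin{proof}
As $\varphi(\infty)=\infty$, the irreducibility of $g$ is necessary. We assume it from now on, and must decide when $\varphi$ permutes $\vF_q$. Consider the symmetric polynomial
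\begin{equation}\label{eq:B}
B(x,y)=g(x)g(y)\,\frac{\varphi(y)-\varphi(x)}{y-x}=g(x)y^2+u(x)y+v(x),
\end{equation}
and put
\[
D=u^2-4gv,\qquad W=B(x,x)=f'g-fg'.
\]

Suppose that $\varphi$ permutes $\vF_q$, and fix $s\in\vF_q$. As $t$ runs over $\vF_q\setminus\{s\}$, both $t-s$ and $\varphi(t)-\varphi(s)$ run over $\vF_q^*$. Since $g(s)^{q-1}=1$, it follows that $\prod_{t\neq s}B(s,t)=\prod_{t\neq s}g(t)$. Multiplying by $g(s)W(s)$ gives
\[
g(s)\prod_{t\in\vF_q}B(s,t)=W(s)\prod_{t\in\vF_q}g(t).
\]
The quadratic $B(s,y)$ has no root in $\vF_q\setminus\{s\}$, so it has no simple root in $\vF_q$. Applying Lemma \ref{lem:product} to both sides, we obtain
\begin{equation}\label{eq:key}
D(s)=\Delta W(s)\qquad\text{for all } s\in\vF_q.
\end{equation}

By symmetry, $B$ has degree $2$ in $x$ and its coefficient of $x^2$ is $g(y)$. Hence $D$ has degree at most $4$ and its coefficient of $x^4$ is $\Delta$. As $W$ is monic of degree $4$, the polynomial $D-\Delta W$ has degree at most $3$. So for $q\geq4$, \eqref{eq:key} gives $D=\Delta W$. Now reduce modulo $g(x)$. Comparing coefficients of $y^2$ in $(y-x)B=f(y)g(x)-f(x)g(y)$ shows that $u\equiv-f$. Thus $D=\Delta W$ becomes $f^2\equiv-\Delta fg'$, and cancelling $f$ gives $f\equiv-\Delta g'$.

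For $q\leq3$, subtract a constant so that $\varphi=x+r/g$, where $r=ax+b\neq0$ is the remainder of $f$ modulo $g$. If $q=2$, then $g=x^2+x+1$ and $\varphi(t)=(1+a)t+b$ on $\vF_2$, so $a=0$ and $r=1=-\Delta g'$. If $q=3$, we may translate $x$ so that $g=x^2+1$. The values of $\varphi$ are then $b$ and $\pm(1-a)-b$. They sum to $0$, so $b=0$, and they are distinct, so $a\neq1$. Hence $r=-x=-\Delta g'$.

Conversely, suppose that $f\equiv-\Delta g'$, and let $\alpha$ and $\bar\alpha=\alpha^q$ be the roots of $g$. Up to an additive constant, $\varphi$ equals
\begin{equation}\label{eq:normal}
\varphi_\alpha=x-\Delta\frac{g'}{g}=x-(\alpha-\bar\alpha)^2\left(\frac1{x-\alpha}+\frac1{x-\bar\alpha}\right).
\end{equation}
Substituting in \eqref{eq:B} and using $\Delta=(\alpha-\bar\alpha)^2$, we find
\begin{align}
B(x,y)&=g(x)g(y)+\Delta\bigl((x-\alpha)(y-\alpha)+(x-\bar\alpha)(y-\bar\alpha)\bigr)\notag\\
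&=\bigl((x-\alpha)(y-\bar\alpha)+\Delta\bigr)\bigl((x-\bar\alpha)(y-\alpha)+\Delta\bigr).\label{eq:factor}
\end{align}
At a point $(s,t)\in\vF_q^2$ the two factors are conjugate over $\vF_q$, so if one vanishes then both do. Their difference is $(\alpha-\bar\alpha)(s-t)$. Hence $B(s,t)\neq0$ for $s\neq t$, and $\varphi$ is injective on $\vF_q$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $q$, the separable permutation rational functions of degree $3$ form exactly one equivalence class, which contains $\varphi_\alpha$ for all $\alpha\in\vF_{q^2}\setminus\vF_q$. Inseparable ones exist if and only if $3\mid q$, and they form the class of $x^3$.
\end{theorem}

\begin{proof}
Each $\varphi_\alpha$ has degree $3$, is separable, and is a permutation rational function by Theorem \ref{thm:criterion}. If $3\mid q$, then $x^3$ is an inseparable one. By Lemma \ref{lem:reduction} and Theorem \ref{thm:criterion}, there are no others up to equivalence. Finally, every element of $\vF_{q^2}\setminus\vF_q$ has the form $a\alpha+b$ with $a\in\vF_q^*$ and $b\in\vF_q$, and \eqref{eq:normal} shows that $\varphi_{a\alpha+b}(ax+b)=a\varphi_\alpha(x)+b$.
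\end{proof}

\section{Explicit equations and counting}\label{sec:explicit}

By Theorem \ref{thm:main}, any separable example represents the whole separable class. The next statement therefore contains \cite[Theorems 5.1 and 6.2]{FM}.

\begin{corollary}\label{cor:table}
The following hold.
\begin{enumerate}
\item For odd $q$, a function $\dfrac{x^3+ax}{bx^2+1}$ of degree $3$ with $b\neq0$ is a permutation rational function if and only if $-b$ is a non-square and $ab=9$.
\item For even $q$, a function $\dfrac{x^3+a_2x^2+a_1x}{x^2+x+b_0}$ of degree $3$ is a permutation rational function if and only if $\Tr_{\vF_q/\vF_2}(b_0)=1$, $a_1=b_0+b_0^{-1}$ and $a_2=1+b_0^{-1}$.
\item The equivalence classes of permutation rational functions of degree $3$ are those of Table \ref{tab:classes}.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{thm:criterion} to $f=x^3+ax$ and $g=x^2+1/b$, which is irreducible exactly when $-b$ is a non-square. Here $f\equiv(a-1/b)x$ and $-\Delta g'=8x/b$, so the congruence reads $ab=9$.

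(2) The polynomial $g=x^2+x+b_0$ is irreducible exactly when $b_0$ has trace $1$, and $-\Delta g'=1$. The congruence says that $x^3+a_2x^2+a_1x+1=(x+c)g$ for some $c$. The constant term gives $c=b_0^{-1}$, and the other coefficients give the stated equations.

(3) The conditions in (1) and (2) can always be met. They force $f\equiv-\Delta g'\not\equiv0$, so the resulting functions have degree $3$, and they are separable because $\infty$ is a simple pole. If $q\equiv2\bmod3$, then $x^3$ is a separable permutation polynomial. If $3\mid q$ and $-a$ is a non-square, then $x^3+ax$ is separable, and it is an additive map of $\vF_q$ with trivial kernel. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $\rho$ be the number of points of $\vP^1(\vF_q)$ of multiplicity $3$ for a separable permutation rational function of degree $3$. Then $\rho=1,0,2$ according as $q\equiv0,1,2\bmod3$.
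\end{lemma}

\begin{proof}
It suffices to look at one representative. For $q\equiv0$ and $q\equiv2$ the claim is clear from $x^3+ax$ and $x^3$. For $q\equiv1$ we use $\varphi_\alpha$, for which $\infty$ has multiplicity $1$. Setting $y=x$ in \eqref{eq:factor} gives $\varphi_\alpha'=(g+\Delta)^2/g^2$. For $s\in\vF_q$ we have
\[
g(s)+\Delta=(s-\alpha)^2(z^2+z+1),\qquad\text{where } z=-\frac{s-\bar\alpha}{s-\alpha}.
\]
Since $z^{q+1}=1$ and $3\nmid q+1$, the element $z$ does not have order $3$. Hence $\varphi_\alpha'(s)\neq0$.
\end{proof}

\begin{corollary}\label{cor:count}
The number of permutation rational functions of degree $3$ is $(q-1)N_q$, with $N_q$ as in Table \ref{tab:count}.
\end{corollary}

\begin{proof}
We count the pairs $(\varphi,P)$ in which $\varphi$ is such a function and $P\in\vP^1(\vF_q)$ has multiplicity $1$. By Theorem \ref{thm:criterion}, those with $P=\varphi(P)=\infty$ are given by $\varphi=\lambda(x-\Delta g'/g)+\mu$, with $\lambda\in\vF_q^*$, $\mu\in\vF_q$ and $g$ one of the $q(q-1)/2$ monic irreducible quadratics. There are $q^2(q-1)^2/2$ of these, and the same holds for each of the $(q+1)^2$ choices of $(P,\varphi(P))$. Every separable $\varphi$ occurs in $q+1-\rho$ pairs, so the number of separable functions is
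\[
\frac{q^2(q^2-1)^2}{2(q+1-\rho)}.
\]
When $3\mid q$ we must add the $q^3-q$ functions $m(x^3)$, with $m$ a M\"obius transformation. Now insert the values of $\rho$. Exactly one of the $q-1$ nonzero scalar multiples of each function is a quotient of monic polynomials.
\end{proof}

We also recover the classical list of cubic permutation polynomials.

\begin{corollary}\label{cor:poly}
A cubic $\varphi\in\vF_q[x]$ permutes $\vF_q$ if and only if, for some $\lambda\in\vF_q^*$ and $a,\mu\in\vF_q$, either $q\equiv2\bmod3$ and $\varphi=\lambda(x-a)^3+\mu$, or $3\mid q$ and $\varphi=\lambda(x^3+ax)+\mu$ with $-a$ zero or a non-square.
\end{corollary}

\begin{proof}
The listed polynomials are permutations, as in Corollary \ref{cor:table}. Conversely, let $\varphi$ be a permutation, and note that $\infty$ has multiplicity $3$. If $3\nmid q$, Lemma \ref{lem:rho} forces $q\equiv2\bmod3$ and provides a second point $a\in\vF_q$ of multiplicity $3$. If $3\mid q$, then $\varphi'$ has degree at most $1$, and by Lemmas \ref{lem:reduction} and \ref{lem:rho} it is either zero or has no root in $\vF_q$. So $\varphi'$ is constant and $\varphi=\lambda(x^3+ax)+\mu$, where $x^3+ax$ must have no root in $\vF_q^*$.
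\end{proof}

\section{Complete rational functions of degree three}\label{sec:complete}

We call $\varphi$ \emph{complete} if both $\varphi$ and $\varphi+x$ are permutation rational functions. The following result is also due to Ferraguti and Micheli \cite[Section 7]{FM}.

\begin{theorem}
A function $\varphi\in\vF_q(x)$ of degree $3$ is complete if and only if $3\mid q$ and $\varphi=\lambda x^3+\nu x+\mu$, where each of $-\nu/\lambda$ and $-(\nu+1)/\lambda$ is zero or a non-square.
\end{theorem}

\begin{proof}
Let $\varphi$ be complete. Then $\varphi(\infty)=\infty$, for otherwise $\varphi$ has a pole in $\vF_q$, and $\varphi+x$ has both this pole and $\infty$. By Lemma \ref{lem:reduction}, the multiplicity of $\infty$ is $1$ or $3$.

If it is $1$, Theorem \ref{thm:criterion} gives $\varphi=\lambda x+\mu-\lambda\Delta g'/g$ with $g$ irreducible. If $\lambda=-1$, then $\varphi+x$ has no pole in $\vP^1(\vF_q)$, which is impossible. If $\lambda\neq-1$, the same theorem applied to $(\varphi+x)/(\lambda+1)$ gives $\lambda\Delta g'=(\lambda+1)\Delta g'$, which is impossible because $\Delta g'\neq0$.

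Hence $\varphi$ is a polynomial. If $3\nmid q$, Corollary \ref{cor:poly} gives an identity
\[
\lambda(x-a)^3+\mu+x=\lambda(x-a_1)^3+\mu_1.
\]
The coefficients of $x^2$ force $a=a_1$, and then those of $x$ give $1=0$. So $3\mid q$, and in this case both directions follow from Corollary \ref{cor:poly}.
\end{proof}

\section{Final remarks}\label{sec:final}

The congruence of Theorem \ref{thm:criterion} is unaffected by enlarging the field, and $g$ stays irreducible over $\vF_{q^n}$ exactly when $n$ is odd. By Theorem \ref{thm:main}, a separable permutation rational function of degree $3$ therefore permutes $\vP^1(\vF_{q^n})$ if and only if $n$ is odd, while an inseparable one does so for all $n$. In the other direction, a function over $\vF_q$ that permutes $\vP^1(\vF_{q^n})$ is injective on $\vP^1(\vF_q)$. This recovers the last of the results in degree $3$ in \cite{FM}: such a function permutes $\vP^1(\vF_q)$ if and only if it permutes $\vP^1(\vF_{q^n})$ for infinitely many $n$.

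For $q\equiv1\bmod3$, Ding and Zieve \cite[Theorem 1.3]{DZ} take as representative the R\'edei function $m^{-1}\circ x^3\circ m$, where $m=(x-\bar\alpha)/(x-\alpha)$. This function is defined over $\vF_q$ and separable. It is a permutation because $m$ maps $\vP^1(\vF_q)$ onto the group of $(q+1)$-th roots of unity and $3\nmid q+1$. So their form of the classification also follows from Theorem \ref{thm:main}.

\end{document}
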